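\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28truemm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Polynomial bounds on Sobolev norms for the energy-critical cubic NLS on four dimensional product space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $H^s$ norm, $s>1$, of every $H^s$ solution to the defocusing cubic nonlinear Schr\"odinger equation on $\R\times\T^3$ grows at most polynomially in time. For $s\ge 4/3$ the bound is $\langle t\rangle^{\frac32(s-1)+}$. This equation is energy-critical and is known to have unbounded orbits. We assume neither smallness nor spatial decay of the data. The proof uses a normal form correction of the energy, refined bilinear Strichartz estimates on the product space, and a bound on the scale at which a solution can concentrate.
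\end{abstract}

{\it $2020$ Mathematics Subject Classification Numbers.} 35Q55, 42B37.

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^2u,\\
u(0,z)=u_0(z)\in H^s(\R\times\T^3),
\end{cases}
\end{equation}
where $z=(x,y)\in\R\times\T^3$ and $\T=\R/2\pi\Z$. Solutions are understood in the sense of Duhamel's formula
$$
u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-t')\Delta}F(t')\,dt',\qquad F=|u|^2u.
$$
The energy and the mass,
$$
E[u]=\int_{\R\times\T^3}\Big(\frac12|\nabla u|^2+\frac14|u|^4\Big)dz,\qquad M[u]=\int_{\R\times\T^3}|u|^2\,dz,
$$
are conserved, and they bound the $H^1$ norm for all time. In four dimensions the energy is invariant under the Euclidean scaling of the equation, so \eqref{NLS} is energy-critical. Our subject is the size of $\|u(t)\|_{H^s}$ for $s>1$ and large $t$.

On $\R^4$ all finite energy solutions scatter, and higher Sobolev norms stay bounded \cite{RV}. With periodic directions, energy may keep moving to high frequencies. Bourgain \cite{B1} showed that for subcritical equations this transfer is at most polynomially fast; later developments include \cite{St,So,CKO,PTV,DG}. For the cubic equation on $\R\times\T$, Takaoka \cite{T} proved the bound $\langle t\rangle^{\frac{s-1}2+}$. Three dimensional product spaces are treated in \cite{ZZ,DDMYY}.

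In a subcritical problem, interactions at frequency $N$ are weak by a power of $N$. This gain is lost in the critical case, where a bubble of width $1/N$ can interact with itself at order one. Deng \cite{D} overcame the difficulty for the quintic equation on generic irrational three-tori, and Zhu \cite{Z} did so for the cubic equation on generic irrational four-tori. Both results require small energy.

On $\R\times\T^3$, Ionescu and Pausader \cite{IP} proved global well-posedness for all $H^1$ data. Iterating their local estimates gives $\|u(t)\|_{H^s}\le Ce^{C|t|}\|u_0\|_{H^s}$. A uniform bound is false.

\begin{remark}\label{rem:hptv}
Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} described the asymptotics of small, smooth and spatially localized solutions. They deduced that for large integers $s$ there are solutions of \eqref{NLS} with arbitrarily small $H^s$ data and
$$
\limsup_{t\to\infty}\|u(t)\|_{H^s}=\infty .
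$$
\end{remark}

Is the growth on $\R\times\T^3$ always at most polynomial? To our knowledge this has been open for general $H^s$ data, even when the energy is small. We answer the question for all energies.

\begin{theorem}\label{thm:main}
Let $s>1$ and $\delta>0$. For every $u_0\in H^s(\R\times\T^3)$, the global solution of \eqref{NLS} satisfies
$$
\|u(t)\|_{H^s}\le C\langle t\rangle^{\max\{\frac32(s-1),\,\frac12\}+\delta},\qquad t\in\R,
$$
where $C$ depends only on $s$, $\delta$ and an upper bound for $\|u_0\|_{H^s}$.
\end{theorem}

\begin{remark}
The exponent does not depend on the energy. We do not claim that it is optimal. If $u_0\in H^{4/3}$, interpolation with the $H^1$ bound gives the exponent $\frac32(s-1)+\delta$ for $1<s<4/3$ as well.
\end{remark}

We follow the scheme of \cite{T}, which builds on \cite{CKSTT,So}. It consists of the upside-down I-method, a normal form correction that leaves a quartic multiplier of size $m(N_1)^2N_3^2$, and refined bilinear estimates. In those estimates one counts the periodic frequencies allowed by the resonance relation and integrates out the real frequency.

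In the critical dimension this scheme needs a further ingredient. Theorem \ref{thm:conc} shows that up to time $t$ the solution cannot concentrate at frequencies much larger than $t^{2/3}$. The reason is that the nonlinearity is integrable in $x$, so its contribution from the distant past is spread out by the one dimensional dispersion. Separating the distant from the recent past in Duhamel's formula is an idea of Bourgain \cite{B2}. The refined bilinear estimates then show that, at the frequencies where energy transfer is measured, the effective longitudinal frequency is only $t^{1/2}$. The transfer rate at frequency $N$ is therefore about $t^{1/2}/N$, which leads to the exponent $3/2$.

Section \ref{sec:not} fixes notation and states the results we quote. Section \ref{sec:bil} contains the linear and bilinear estimates. The modified energy is constructed in Section \ref{sec:energy}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

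\section{Notation}\label{sec:not}

Frequencies are denoted by $\zeta=(\xi,\eta)\in\R\times\Z^3$. The letters $K,L,M,N,R$ stand for dyadic numbers $\ge1$. Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $P_{\le N}$ and $Q_{\le K}$ be the multipliers $\chi(|\zeta|/N)$ and $\chi(\xi/K)$. Put
$$
P_N=P_{\le N}-P_{\le N/2},\qquad Q_K=Q_{\le K}-Q_{\le K/2},\qquad Q_{>K}=1-Q_{\le K},
$$
with $P_1=P_{\le1}$ and $Q_1=Q_{\le1}$. We write $f_N=P_Nf$, and $\tilde f$ means $f$ or $\bar f$. These operators are convolutions with measures of bounded total variation, so they are bounded in all the translation invariant norms used below.

Time intervals $J$ have length at most $2$. Mixed norms are read from the outside in; for example,
$$
\|f\|_{L^r_{t,y}L^\infty_x(J)}=\big\|\sup_x|f(t,x,y)|\big\|_{L^r(J\times\T^3)}.
$$
The exponent $\delta>0$ is arbitrarily small, and implicit constants may depend on it.

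Let $U^r_\Delta$ and $V^2_\Delta$ be the usual $L^2$-valued atomic and variation spaces adapted to $e^{it\Delta}$. As in \cite{HTT2,IP}, set
$$
\|f\|_{Y^s}^2=\sum_{n\in\Z^4}\langle n\rangle^{2s}\|P_{C_n}f\|_{V^2_\Delta}^2,\qquad \|f\|_{Y^s(J)}=\|1_Jf\|_{Y^s},
$$
where $P_{C_n}$ is the sharp projection to $C_n=n+[-\frac12,\frac12)^4$ and $J$ is taken half-open. We use the following facts from \cite{HHK,HTT1,HTT2}.
\begin{itemize}
\item[(Y1)] $\|e^{it\Delta}\phi\|_{Y^s(J)}\lesssim\|\phi\|_{H^s}$ and $Y^s\subset L^\infty_tH^s$. Also $Y^0\subset V^2_\Delta\subset U^r_\Delta$ for $r>2$. Hence an estimate for free solutions in a norm $L^r_tX$ with $r>2$ extends to $Y^0$.
\item[(Y2)] Bounded Fourier multipliers are bounded on $Y^0$. If each $C_n$ meets the supports of boundedly many uniformly bounded multipliers $a_j$, then $\sum_j\|a_j(D)f\|_{Y^0}^2\lesssim\|f\|_{Y^0}^2$.
\item[(Y3)] For $G\in L^1(J;L^2)$ and $a=\inf J$,
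$$
\Big\|\int_a^te^{i(t-t')\Delta}G(t')\,dt'\Big\|_{Y^0(J)}\lesssim\sup_{\|v\|_{Y^0}\le1}\Big|\int_J\!\int G\bar v\,dz\,dt\Big|.
$$
\item[(Y4)] A linear operator with norm at most $C_1$ on $U^4_\Delta$ and at most $C_2\le C_1$ on $U^2_\Delta$ has norm $\lesssim C_2(1+\log(C_1/C_2))$ on $V^2_\Delta$.
\end{itemize}

For $r>10/3$ put $\sigma_r=\frac32-\frac5r$. If $\psi\in L^2(\T^3)$ has frequencies in a cube of side $O(M)$, then by \cite{BD,KV} and Galilean invariance
\begin{equation}\label{torus}
\|e^{it\Delta_y}\psi\|_{L^r(J\times\T^3)}\lesssim M^{\sigma_r}\|\psi\|_{L^2}.
\end{equation}
On the product space, Barron \cite{Ba} proved
\begin{equation}\label{barron}
\|e^{it\Delta}\phi_M\|_{L^r(J\times\R\times\T^3)}\lesssim M^{2-6/r}\|\phi\|_{L^2},\qquad r>3.
\end{equation}
The last result we quote is the global theory in its uniform form. It is the bound on short intervals that underlies the main theorem of \cite{IP}, combined with the local theory of that paper.

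\begin{proposition}[Ionescu--Pausader]\label{prop:IP}
Every $u_0\in H^1(\R\times\T^3)$ generates a global solution $u\in C(\R;H^1)$ of \eqref{NLS}, which conserves $M[u]$ and $E[u]$. There is a number $A$, depending only on an upper bound for $M[u]+E[u]$, such that $\|u\|_{Y^1(J)}\le A$ for every interval $J$ of length at most $2$.
\end{proposition}

\section{Refined bilinear Strichartz estimates}\label{sec:bil}

We begin with linear estimates that treat $x$ and $y$ differently.

\begin{lemma}\label{lem:mixed}
Let $r>10/3$. If the $\eta$-frequencies of $f$ lie in a cube of side $O(M)$, then
\begin{equation}\label{L2x}
\|f\|_{L^r_{t,y}L^2_x(J)}\lesssim M^{\sigma_r}\|f\|_{Y^0(J)}.
\end{equation}
If in addition its $\xi$-frequencies lie in an interval of length $O(K)$, then
\begin{equation}\label{Linfx}
\|f\|_{L^r_{t,y}L^\infty_x(J)}\lesssim K^{1/2}M^{\sigma_r}\|f\|_{Y^0(J)}.
\end{equation}
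If $\phi$ has frequencies in $|\zeta|\le2M$ and $d=\mathrm{dist}(t',J)>0$, then
\begin{equation}\label{disp}
\|e^{i(t-t')\Delta}\phi\|_{L^r_{t,y}L^\infty_x(J)}\lesssim d^{-1/2}M^{\sigma_r}\|\phi\|_{L^1_xL^2_y}.
\end{equation}
\end{lemma}

\begin{proof}
For a free solution, apply Plancherel's theorem in $x$, Minkowski's inequality, and \eqref{torus} for each $\xi$. With (Y1) this gives \eqref{L2x}, and Bernstein's inequality in $x$ gives \eqref{Linfx}. The explicit kernel of $e^{it\partial_x^2}$ shows that
$$
|e^{i(t-t')\Delta}\phi(x,y)|\lesssim|t-t'|^{-1/2}\int_\R\big|e^{i(t-t')\Delta_y}[\phi(x',\cdot)](y)\big|\,dx'.
$$
The right side does not depend on $x$, so \eqref{disp} follows from \eqref{torus}.
\end{proof}

\begin{lemma}\label{lem:L3}
We have
\begin{equation}\label{L3}
\|f_M\|_{L^3_{t,x,y}(J)}\lesssim M^\delta\|f_M\|_{Y^0(J)},\qquad
\|f_M\|_{L^2_{t,x}L^\infty_y(J)}\lesssim M^{1+\delta}\|f_M\|_{Y^0(J)}.
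\end{equation}
\end{lemma}

\begin{proof}
The first bound follows by interpolating \eqref{barron} with the trivial $L^2$ bound and using (Y1).

For the second we use the short time argument of \cite{BGT}. Let $S(t)$ be $e^{it\Delta}$ composed with the multiplier $\chi(\xi/2M)\prod_j\chi(\eta_j/2M)$. The convolution kernel of $S(t)S(0)^*$ is a product $k_1(t,x)k_3(t,y)$. Plancherel's theorem gives
$$
\|k_1(t)\|_{L^1}\lesssim\|k_1(t)\|_{L^2}^{1/2}\|xk_1(t)\|_{L^2}^{1/2}\lesssim\langle M^2t\rangle^{1/2}.
$$
Poisson summation and stationary phase give $\|k_3(t)\|_{L^\infty}\lesssim M^3\langle M^2t\rangle^{-3/2}$ for $|t|\le1/M$. For such $t$, the operator therefore maps $L^2_xL^1_y$ to $L^2_xL^\infty_y$ with norm $O(M^3\langle M^2t\rangle^{-1})$. For $r>2$ this function of $t$ has $L^{r/2}$ norm $O(M^{3-4/r})$.

By Young's inequality and $TT^*$, $S(t)$ maps $L^2$ to $L^r_tL^2_xL^\infty_y$ with norm $O(M^{3/2-2/r})$ on intervals of length $1/M$. Summing over $O(M)$ such intervals gives $O(M^{3/2-1/r})$ on $J$. Now apply (Y1) and take $r$ close to $2$.
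\end{proof}

Part (i) of the next lemma is the analogue on $\R\times\T^3$ of \cite[Lemma 3.1]{T}. Parts (ii) and (iii) use the counting method of \cite[Lemma 3.2]{T}. They gain because a level set of the resonance function is a thin layer, almost orthogonal to the large frequency; compare the strip decomposition in \cite{HTT1}.

\begin{lemma}\label{lem:bil}
Let $\phi_1$ have frequencies in $|\zeta|\le2M$. Consider the following conditions on $\phi_2$:
\begin{itemize}
\item[\rm(a)] its frequencies lie in $|\xi|\ge K$, where $K\ge8M$;
\item[\rm(b)] its frequencies lie in $N/2\le|\zeta|\le2N$, where $N\ge16M$.
\end{itemize}
Then $\|e^{it\Delta}\phi_1\,e^{it\Delta}\phi_2\|_{L^2(J\times\R\times\T^3)}\lesssim\Theta M\|\phi_1\|_{L^2}\|\phi_2\|_{L^2}$, where
\begin{itemize}
\item[\rm(i)] $\Theta=(M/K)^{1/2}$ under {\rm(a)};
\item[\rm(ii)] $\Theta=N^\delta\big(K^{-1/2}+(M/N)^{1/2}\big)$ under {\rm(a)} and {\rm(b)};
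\item[\rm(iii)] $\Theta=N^\delta\big(M^{-1/4}+(M/N)^{1/2}\big)$ under {\rm(b)}.
\end{itemize}
\end{lemma}

\begin{proof}
Multiply by a Schwartz function of $t$ that is at least $1$ in modulus on $J$ and has Fourier support in $[-1,1]$. Note that $2|\zeta_1|^2+2|\zeta-\zeta_1|^2=|\zeta|^2+|\zeta-2\zeta_1|^2$. By Plancherel and Cauchy--Schwarz, it suffices to show that for all $\tau$ and $\zeta$ the set
$$
\mathcal A=\big\{\zeta_1\in\operatorname{supp}\widehat\phi_1:\ \zeta-\zeta_1\in\operatorname{supp}\widehat\phi_2,\ \big||w|^2-\tau\big|\le2\big\},\qquad w=(w_x,w_y)=\zeta-2\zeta_1,
$$
has measure $O(\Theta^2M^2)$ in $\R\times\Z^3$.

For fixed $\eta_1$, the set of $\xi_1$ with $\zeta_1\in\mathcal A$ and $|w_x|\ge L$ has length $O(1/L)$. There are $O(M^3)$ values of $\eta_1$, and (a) gives $|w_x|\ge K/2$. This proves (i).

Assume (b), so that $N/4\le|w|\le3N$. Let $\mathcal A_L$ be the part of $\mathcal A$ where $L\le|w_x|<2L$. If $L\ge N/32$, then $|\mathcal A_L|\lesssim M^3/N$ as above. If $L<N/32$, some coordinate of $w_y$ has size at least $N/16$. Since $w_x$ varies by $O(M)$, both $w_x^2$ and $|w_y|^2$ vary by $O(LM)$ on $\mathcal A_L$. Once the other two coordinates of $\eta_1$ are fixed, the large coordinate takes $O(1+LM/N)$ values. Hence in both cases
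\begin{equation}\label{AL}
|\mathcal A_L|\lesssim\frac{M^2(1+LM/N)}{L}=M^2\Big(\frac1L+\frac MN\Big).
\end{equation}
Summing over $K/2\le L\lesssim N$ proves (ii).

For (iii), use \eqref{AL} when $L\gtrsim M^{1/2}$. In the remaining part, $\xi_1$ lies in an interval of length $O(M^{1/2})$. For each such $\xi_1$, the integer $|w_y|^2=O(N^2)$ takes $O(1)$ values. Fix one coordinate of $\eta_1$, in $O(M)$ ways. The divisor bound for sums of two squares leaves $O(N^\delta)$ choices for the others. So this part has measure $O(M^{3/2}N^\delta)$.
\end{proof}

\begin{proposition}\label{prop:bil}
Let $f$ and $h$ satisfy the frequency conditions imposed on $\phi_1$ and $\phi_2$ in Lemma \ref{lem:bil}. Then
$$
\|fh\|_{L^2(J\times\R\times\T^3)}\lesssim\Theta M\|f\|_{Y^0(J)}\|h\|_{Y^0(J)},
$$
with $\Theta=(M/K)^{1/2-\delta}$ in case {\rm(i)}, and with $\Theta$ as before in cases {\rm(ii)} and {\rm(iii)}.
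\end{proposition}

\begin{proof}
By almost orthogonality and (Y2), we may assume that $h$ has frequencies in a four dimensional cube of side $M$. On such cubes, the proofs of \eqref{L2x} and \eqref{Linfx} with $r=4$ give $\|h\|_{L^4}\lesssim M^{1/2}\|h\|_{U^4_\Delta}$, and likewise for $f$. Thus the product has norm $O(M)$ on $U^4_\Delta\times U^4_\Delta$. Lemma \ref{lem:bil} extends to $U^2_\Delta\times U^2_\Delta$ by atomic decomposition. Applying (Y4) to each factor in turn costs $\log^2(K/M)$ in case (i) and $\log^2N$ in the other cases.
\end{proof}

We often expand $F=|u|^2u$ into products $\tilde u_{N_1}\tilde u_{N_2}\tilde u_{N_3}$ with $N_1\ge N_2\ge N_3$. Only terms with $N_1\gtrsim N$ contribute to $P_NF$. We also use the following observation about supports:
\begin{equation}\label{supp}
\begin{minipage}{0.8\textwidth}
if the output is restricted to $|\xi|\ge K/2$ and $K\ge128N_2$, then $u_{N_1}$ may be replaced by $Q_{>K/8}u_{N_1}$.
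\end{minipage}
\end{equation}
The next proposition bounds the nonlinearity in the norm required by \eqref{disp}.

\begin{proposition}\label{prop:source}
For all $K$ and $N$,
$$
\|Q_{>K}P_NF\|_{L^1_{t,x}L^2_y(J)}\lesssim\big(K^{-1/2}+N^{-1/4}\big)\|u\|_{Y^1(J)}^2\sum_{N_1\gtrsim N}N_1^\delta\|u_{N_1}\|_{Y^0(J)}.
$$
\end{proposition}

\begin{proof}
Put $\mu=\min\{K,N^{1/2}\}/128$. If $N_2\ge\mu$, use H\"older's inequality, Bernstein's inequality in $y$, and the first bound in \eqref{L3}. The product is bounded by
$$
\|u_{N_1}\|_{L^3_{t,x,y}}\|u_{N_2}\|_{L^3_{t,x}L^6_y}\|u_{N_3}\|_{L^3_{t,x}L^\infty_y}
\lesssim N_1^\delta N_2^{-1/2+\delta}N_3^\delta\|u_{N_1}\|_{Y^0}\|u\|_{Y^1}^2 .
$$
If $N_2<\mu$, use \eqref{supp}, Proposition \ref{prop:bil}(ii), and the second bound in \eqref{L3}. Since $N_3\le N^{1/2}$, the product is bounded by
$$
\|(Q_{>K/8}u_{N_1})\,u_{N_3}\|_{L^2_{t,x,y}}\|u_{N_2}\|_{L^2_{t,x}L^\infty_y}
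\lesssim N_1^\delta N_2^\delta\big(K^{-1/2}+N^{-1/4}\big)\|u_{N_1}\|_{Y^0}\|u\|_{Y^1}^2 .
$$
Sum over $N_2$ and $N_3$, and rename $\delta$.
\end{proof}

Finally we introduce a scale invariant measure of concentration. Fix $0<\eps<1/100$ for the rest of the paper. Define $p,q,\nu,\theta$ by
$$
\sigma_p=\eps,\qquad\sigma_q=1-3\eps,\qquad\nu=\tfrac12-3\eps,\qquad\theta=\tfrac12-4\eps .
$$
Then $10/3<p<q<10$ and $3/p+1/q=1$. Put
$$
\beta_M(f;J)=M^{\frac12-\eps}\|f_M\|_{L^p_{t,y}L^\infty_x(J)}+M^{-\nu}\|f_M\|_{L^q_{t,y}L^\infty_x(J)}.
$$
The two powers of $M$ are $\frac12-\sigma_p$ and $\frac12-\sigma_q$. So \eqref{Linfx} gives
\begin{equation}\label{betaY}
\beta_M(f;J)\lesssim\min\{1,K/M\}^{1/2}M\|f_M\|_{Y^0(J)}
\end{equation}
whenever $f$ has frequencies in $|\xi|\le2K$. In particular $\beta_M(f;J)\lesssim M\|f_M\|_{Y^0(J)}$ for every $f$.

\begin{proposition}\label{prop:quad}
For $M'\le M$ and arbitrary $v,h\in Y^0(J)$,
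$$
\Big|\int_J\!\int\tilde v\,\tilde h\,\tilde f_M\,\tilde g_{M'}\,dz\,dt\Big|\lesssim\Big(\frac{M'}M\Big)^\nu\beta_M(f;J)\beta_{M'}(g;J)\|v\|_{Y^0(J)}\|h\|_{Y^0(J)}.
$$
\end{proposition}

\begin{proof}
Split the $\eta$-frequencies of $v$ and $h$ into cubes of side $M$. Each piece of $h$ interacts with $O(1)$ pieces of $v$. Place these two pieces in $L^p_{t,y}L^2_x$, $f_M$ in $L^p_{t,y}L^\infty_x$, and $g_{M'}$ in $L^q_{t,y}L^\infty_x$. By \eqref{L2x}, the resulting power is $M^{2\eps}M^{\eps-1/2}(M')^\nu=(M'/M)^\nu$. Sum over the cubes by Cauchy--Schwarz and (Y2).
\end{proof}

\section{Reduction of the energy}\label{sec:energy}

From now on $u$ is the solution of \eqref{NLS}. Implicit constants may depend on $s$, $\eps$ and an upper bound for $\|u_0\|_{H^s}$.

For a dyadic $N_0$ to be chosen later, let $I$ be the Fourier multiplier with symbol $m(|\zeta|)$, where
$$
m(\rho)=\max\{1,\rho/N_0\}^{s-1},\qquad\omega_N=Nm(N).
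$$
Then $\|If\|_{Y^1}^2\sim\sum_N\omega_N^2\|f_N\|_{Y^0}^2$, and
\begin{equation}\label{HI}
\|I\phi\|_{H^1}\lesssim\|\phi\|_{H^s}\lesssim N_0^{s-1}\|I\phi\|_{H^1},\qquad
\frac{\omega_N}{\omega_{N_1}}\lesssim\frac N{N_1}\quad(N_1\gtrsim N).
\end{equation}

We correct each dyadic piece of the energy separately. Let $\gamma\le2^{-6}$ be a small dyadic constant, and let $N\ge1/\gamma$. Write $\Pi_N=P_N^2$. Its symbol is $\pi_N(\zeta)=\varphi(|\zeta|^2/N^2)$ for a fixed $\varphi\in C_c^\infty((0,\infty))$. Let $\Lambda_N^\pm(\cdot,\cdot)$ be the bilinear Fourier multipliers with symbols
$$
\frac{\pi_N(\zeta)\pm\pi_N(\zeta')}{|\zeta|^2\pm|\zeta'|^2}\,\tilde p_N(\zeta)\tilde p_N(\zeta'),
$$
where $\tilde p_N$ is the symbol of $\tilde P_N=P_{\le4N}-P_{\le N/8}$. Each symbol has the form $N^{-2}a^\pm(\zeta/N,\zeta'/N)$ with a fixed $a^\pm\in C_c^\infty(\R^8)$. Therefore
\begin{equation}\label{kernel}
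\Lambda_N^\pm(v,w)(z)=\iint k_N^\pm(z_1,z_2)v(z-z_1)w(z-z_2)\,dz_1dz_2,\qquad\|k_N^\pm\|_{L^1(\R^8)}\lesssim N^{-2}.
\end{equation}
With $f=P_{\le\gamma N}u$, define
$$
\mathcal C_N[u]=\re\int\Big(2|f|^2\Lambda_N^-(u,\bar u)+\bar f^{\,2}\Lambda_N^+(u,u)\Big)dz .
$$
This is the correction of \cite{T} for two high and two low frequencies, with the low frequencies dropped from the quotient. Corrections of this kind also appear in \cite{PTV}. For $N_0\ge1/\gamma$, the modified energy is
$$
E_I[u]=M[u]+E[u]+\sum_{N\ge N_0}\omega_N^2\big(\|u_N\|_{L^2}^2+\mathcal C_N[u]\big).
$$

\begin{lemma}\label{lem:equiv}
If $\gamma$ is small enough in terms of $M[u]+E[u]$, then
$$
\|Iu\|_{H^1}^2\lesssim E_I[u]\lesssim M[u]+E[u]+\|Iu\|_{H^1}^2 .
$$
\end{lemma}

\begin{proof}
Let $h=\sum_{N\ge N_0}\omega_N^2\|u_N\|_{L^2}^2$, so that $\|Iu\|_{H^1}^2\sim\|u\|_{H^1}^2+h$. Bernstein's inequality gives $\|f\|_{L^\infty}\lesssim\gamma N\|u\|_{H^1}$. Hence $|\mathcal C_N[u]|\lesssim\gamma^2\|u\|_{H^1}^2\|\tilde P_Nu\|_{L^2}^2$ by \eqref{kernel}. For small $\gamma$ we get
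$$
\sum_{N\ge N_0}\omega_N^2|\mathcal C_N[u]|\le\tfrac14\big(\|u\|_{H^1}^2+h\big).
$$
The claim follows because $\|u\|_{H^1}^2\le2(M[u]+E[u])$.
\end{proof}

We fix such a $\gamma$. For an interval $J$ and $N_1\ge\dots\ge N_k$, put
$$
\cJ(N_1,\dots,N_k)=\sup\Big|\int_J\!\int\prod_{j=1}^k\tilde u_{N_j}(t,z-z_j)\,dz\,dt\Big|.
$$
The supremum is over all translations $z_j$ and all choices of conjugation. This quantity vanishes unless $N_1\sim N_2$.

\begin{lemma}\label{lem:incr}
If $J=[a,b]$ and $u(a),u(b)\in H^s$, then
\begin{equation}\label{incr}
|E_I[u](b)-E_I[u](a)|\lesssim\sum m(N_1)^2N_3^2\,\cJ(N_1,\dots,N_4)+\sum m(N_1)^2\cJ(N_1,\dots,N_6).
\end{equation}
Both sums are over ordered frequencies with $N_1\gtrsim N_0$.
\end{lemma}

\begin{proof}
Fix $N\ge N_0$. Since $F\in C(\R;L^{4/3})$, frequency localized pieces of $u$ are $C^1$ in time, which justifies the computation below. With $g=u-f$,
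$$
F=|f|^2f+2|f|^2g+f^2\bar g+G,\qquad G=2|g|^2f+g^2\bar f+|g|^2g .
$$
The function $|f|^2f$ is orthogonal to $\Pi_Nu$. So we may discard it, and also replace $g$ by $u$ in the two terms linear in $g$. From $\frac d{dt}\|u_N\|_{L^2}^2=2\im\int F\,\Pi_N\bar u$ we obtain
\begin{equation}\label{ddt}
\frac d{dt}\|u_N\|_{L^2}^2=2i\int|f|^2(\bar u\,\Pi_Nu-u\,\Pi_N\bar u)-2\im\int\bar f^{\,2}u\,\Pi_Nu+2\im\int G\,\Pi_N\bar u .
\end{equation}

Now differentiate $\mathcal C_N[u]$, using $\partial_tu=i\Delta u-iF$ and $\partial_tf=i\Delta f-iP_{\le\gamma N}F$. In $\mathcal C_N[u]$ the two high frequencies satisfy $|\zeta+\zeta'|\le N/16$, so the cutoffs $\tilde p_N$ equal $1$ wherever the numerators do not vanish. When $i\Delta u$ is inserted into the two arguments of $\Lambda_N^\pm$, the denominators cancel. Thus $\Lambda_N^-(u,\bar u)$ produces $-i(\bar u\,\Pi_Nu-u\,\Pi_N\bar u)$, and $\Lambda_N^+(u,u)$ produces $-2iu\,\Pi_Nu$. These contributions cancel the first two terms of \eqref{ddt} exactly.

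Three kinds of terms remain. We decompose every factor dyadically and discard the pieces that vanish. Then we write all multipliers as averages of translations, using \eqref{kernel}, and multiply by $\omega_N^2$.
\begin{itemize}
\item In $\int G\,\Pi_N\bar u$, one frequency equals $N$ and at least three are $\gtrsim\gamma N$. The coefficient is $\omega_N^2\lesssim m(N_1)^2N_3^2$.
\item In the terms containing $\Delta f$, the two largest frequencies are $\sim N$, and $\Delta$ costs at most $N_3^2$. The coefficient is $\lesssim\omega_N^2N^{-2}N_3^2\lesssim m(N_1)^2N_3^2$.
\item The terms containing $F$ are sextic, with $N_1\gtrsim N$ and coefficient $\lesssim m(N)^2$.
\end{itemize}
In the first two cases each quadruple arises from $O(1)$ values of $N$. In the third we use $\sum_{N_0\le N\lesssim N_1}m(N)^2\lesssim m(N_1)^2$. Integrating in time and summing over $N$ gives \eqref{incr}.
\end{proof}

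\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $R$ be a large dyadic number, and let $T\ge2$ be an integer with
\begin{equation}\label{TR}
T\le R^{6-8\eps}.
\end{equation}
Implicit constants never depend on $R$, $T$ or $N_0$. Put $\theta'=\min\{\theta,s-1\}$ and
$$
c_M=\min\Big\{1,\ \Big(\frac{R^4}M\Big)^\theta+M^{-\theta'}\Big\}.
$$
The sequence $c_M$ is nonincreasing, and $M^\theta c_M$ is nondecreasing. Define
$$
B_0(f;J)=\|\beta_M(f;J)\|_{\ell^2_M},\qquad B(f;J)=\|c_M^{-1}\beta_M(f;J)\|_{\ell^2_M}.
$$
By \eqref{betaY},
\begin{equation}\label{BY}
B_0(f;J)\lesssim\|f\|_{Y^1(J)},\qquad B(f;J)\lesssim\|f\|_{Y^s(J)},\qquad B(Q_{\le R^4}f;J)\lesssim\|f\|_{Y^1(J)}.
\end{equation}
Both $B_0$ and $B$ are subadditive in $f$ and in $J$. When finite, they are continuous in the endpoints of $J$. Since $2\le p\le q$, Minkowski's inequality gives, for nonoverlapping intervals $J_i\subset J$,
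\begin{equation}\label{div}
\sum_iB_0(f;J_i)^q\lesssim B_0(f;J)^q,\qquad\sum_iB(f;J_i)^q\lesssim B(f;J)^q .
\end{equation}

We start with the local theory. For an interval $J'$, write
$$
D_{J'}(t)=\int_{J'\cap(-\infty,t]}e^{i(t-t')\Delta}F(t')\,dt'.
$$

\begin{lemma}\label{lem:duh}
Let $J'\subset J$ and $\kappa=B_0(u;J')$. Then
\begin{align}
\|ID_{J'}\|_{Y^1(J)}&\lesssim\kappa^2\|Iu\|_{Y^1(J')},\label{DI}\\
B(D_{J'};J)&\lesssim\kappa^{2\eps}B(u;J').\label{DB}
\end{align}
The bound \eqref{DI} also holds with $m$ replaced by $\min\{m,n\}$, uniformly in $n\ge1$.
\end{lemma}

\begin{proof}
Put $\beta_M^*=\sum_{M'\le M}(M'/M)^\nu\beta_{M'}(u;J')$. Since $\nu>\theta$, Schur's test gives
$$
\|\beta^*_M\|_{\ell^2}\lesssim\kappa,\qquad\|c_M^{-1}\beta^*_M\|_{\ell^2}\lesssim B(u;J').
$$
Let $D^M$ be the part of $D_{J'}$ that comes from the products with $N_2=M$. By (Y3) and Proposition \ref{prop:quad},
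\begin{equation}\label{DM}
\|P_ND^M\|_{Y^0(J)}\lesssim(\beta_M^*)^2\sum_{N_1\gtrsim\max\{N,M\}}\|u_{N_1}\|_{Y^0(J')}.
\end{equation}
Summing over $M$ and applying Schur's test with \eqref{HI} proves \eqref{DI}. The truncated weights satisfy the same ratio bound, so the proof applies to them too.

We turn to \eqref{DB}. By \eqref{DM} and Proposition \ref{prop:IP},
$$
N\|Q_KP_ND^M\|_{Y^0(J)}\lesssim\min\{1,N/M\}(\beta_M^*)^2 .
$$
If $K\ge128M$, use \eqref{supp} and apply Proposition \ref{prop:bil}(i) twice. We pair $u_{N_1}$ with $u_M$, and the test function in (Y3) with $u_{N_3}$. Summing over $N_1\gtrsim N$ and $N_3\le M$ gives
$$
N\|Q_KP_ND^M\|_{Y^0(J)}\lesssim(M/K)^{1-2\eps}.
$$
This also holds for $K<128M$, by the previous bound, because $\beta_M^*\lesssim1$. Take the geometric mean of the two bounds with weights $\frac12+\eps$ and $\frac12-\eps$. Since $(1-2\eps)(\frac12-\eps)\ge\nu$,
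$$
N\|Q_KP_ND^M\|_{Y^0(J)}\lesssim(\beta_M^*)^{1+2\eps}(M/K)^\nu .
$$
Now apply \eqref{betaY} and sum over $K\lesssim N$ against the factor $(K/N)^{1/2}$. We use the last bound for $M\le N$, together with $\nu<\frac12$, and the first bound for $M>N$. This yields
$$
\beta_N(D_{J'};J)\lesssim\kappa^{2\eps}\Big(\sum_{M\le N}\Big(\frac MN\Big)^\nu\beta_M^*+\sum_{M>N}\frac NM\beta_M^*\Big).
$$
We have $c_M/c_N\le(N/M)^\theta$ for $M\le N$, and $c_M/c_N\le1$ for $M>N$. Schur's test now gives \eqref{DB}.
\end{proof}

\begin{theorem}[Local bounds]\label{thm:local}
For $t\ge0$ the solution stays in $H^s$. For every $J=[a,b]\subset[0,\infty)$ of length at most $2$,
\begin{align}
\|Iu\|_{Y^1(J)}&\lesssim\|Iu(a)\|_{H^1},\label{locI}\\
B(u;J)&\lesssim B(e^{i(t-a)\Delta}u(a);J).\label{locB}
\end{align}
\end{theorem}

\begin{proof}
Let $\kappa_0>0$ be small. By \eqref{BY}, \eqref{div} and Proposition \ref{prop:IP}, we can cut $J$ into $O(\kappa_0^{-q})$ consecutive intervals $J_k$ with $B_0(u;J_k)\le\kappa_0$. On $J_k$ we have
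$$
u=e^{i(t-a)\Delta}u(a)-i\sum_{j\le k}D_{J_j}.
$$
First use the truncated multiplier $\min\{m,n\}$, for which all norms are finite. By \eqref{DI},
$$
\|Iu\|_{Y^1(J_k)}\le C\|Iu(a)\|_{H^1}+C\kappa_0^2\sum_{j\le k}\|Iu\|_{Y^1(J_j)}.
$$
For small $\kappa_0$ the term $j=k$ is absorbed. Induction on $k$, followed by $n\to\infty$, proves \eqref{locI}. Taking $N_0=1$ shows that $H^s$ regularity persists. In particular $B(u;J)<\infty$, and the same induction with \eqref{DB} proves \eqref{locB}.
\end{proof}

The next theorem restores a power gain at high frequencies.

\begin{theorem}[Bound on concentration]\label{thm:conc}
Assume \eqref{TR}. For every interval $J\subset[0,T]$ of length at most $2$,
$$
\beta_M(u;J)\lesssim c_M .
$$
\end{theorem}

\begin{proof}
Let $B_*$ be the supremum of $B(u;J)$ over unit intervals $J\subset[0,T]$. It is finite by Theorem \ref{thm:local}, and it suffices to show $B_*\lesssim1$. Let $J=[b,b+1]$. If $b\le1$, then \eqref{locB} on $[0,b+1]$ and \eqref{BY} give $B(u;J)\lesssim\|u_0\|_{H^s}$.

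Suppose $b>1$. Cut $[b-1,b]$ into $n$ equal intervals, where $n$ is chosen below. By \eqref{div}, one of them, say $J'=[a',a]$, satisfies $B(u;J')\le Cn^{-1/q}B_*$. Put $J''=[a,b+1]$ and $v=e^{i(t-a')\Delta}u(a')$. On $J''$ we have $e^{i(t-a)\Delta}u(a)=v-iD_{J'}$. So \eqref{locB} and \eqref{DB} give
\begin{equation}\label{gap}
B(u;J)\le CB(v;J'')+Cn^{-1/q}B_*,
\end{equation}
with $C$ independent of $n$.

It remains to bound $B(v;J'')$. By \eqref{BY} and the conservation laws, $B(Q_{\le R^4}v;J'')\lesssim1$. For the other part we return to time zero:
$$
Q_{>R^4}v=Q_{>R^4}e^{it\Delta}u_0-iw,\qquad w=\int_0^{a'}e^{i(t-t')\Delta}Q_{>R^4}F(t')\,dt'.
$$
The free term is controlled by \eqref{BY}. The function $w_N$ vanishes unless $N\gtrsim R^4$. For such $N$, Propositions \ref{prop:source} and \ref{prop:IP} give, on every interval of length at most one,
$$
\|Q_{>R^4}P_NF\|_{L^1_{t,x}L^2_y}\lesssim R^{-1}N^{-1+\eps}.
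$$
Cover $[0,a']$ by such intervals, counted from the right. The $j$th one has distance at least $j+1/n$ from $J''$, for $j=0,1,\dots$. Hence \eqref{disp} and \eqref{TR} yield
$$
\beta_N(w;J'')\lesssim N^{1/2}(n^{1/2}+T^{1/2})R^{-1}N^{-1+\eps}\lesssim n^{1/2}\Big(\frac{R^4}N\Big)^{\frac12-\eps}.
$$
Since $\frac12-\eps>\theta$, we get $B(w;J'')\lesssim n^{1/2}$.

Thus \eqref{gap} gives $B_*\le Cn^{1/2}+Cn^{-1/q}B_*$. Choose $n$ with $Cn^{-1/q}\le\frac12$.
\end{proof}

We now take $N_0$ to be the least dyadic number with
\begin{equation}\label{N0}
N_0\ge\max\{R^9,R^{3/(s-1)}\}.
\end{equation}
Until the end of the proof of Theorem \ref{thm:incr}, we fix an integer $0\le b<T$, put $J=[b,b+1]$, and assume
\begin{equation}\label{boot}
\|Iu(j)\|_{H^1}\le H\qquad(j=0,1,\dots,b).
\end{equation}
By \eqref{locI}, $\|Iu\|_{Y^1}\lesssim H$ on every subinterval of $[0,b+1]$ of length at most $2$. We write $X\lessapprox X'$ if $X\le C(H)R^{C_1\eps}X'$ for an absolute constant $C_1$. Powers of $\log R$ are absorbed in this notation.

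For frequencies near $N_0$, the refined bilinear estimates improve Theorem \ref{thm:conc} up to a small error.

\begin{lemma}\label{lem:dec}
Let $s\ge13/10$, $R^8\le N\le R^{10}$ and $v=\omega_Nu_N$. If $R^3/32\le K\le R^4$, then on $J$ we can write $Q_{>K}v=g+r$, where $g$ and $r$ have frequencies in $|\zeta|\le2N$ and
\begin{equation}\label{dec}
\|g\|_{L^p_{t,y}L^\infty_x(J)}\lessapprox R^3K^{-1/2},\qquad\|r\|_{Y^0(J)}\lessapprox R^{-3/2}.
\end{equation}
The function $v$ itself has a decomposition satisfying \eqref{dec} with $K=R^3$.
\end{lemma}

\begin{proof}
The last claim follows from the first, since $\|Q_{\le R^3}v\|_{L^p_{t,y}L^\infty_x}\lessapprox R^{3/2}$ by \eqref{Linfx}. Put $a=\max\{b-1,0\}$ and
$$
g=-i\omega_NQ_{>K}P_ND_{[0,a]},\qquad r=\omega_NQ_{>K}P_N\big(e^{it\Delta}u_0-iD_{[a,b+1]}\big).
$$
We have $N^{-1/4}\le R^{-2}\le K^{-1/2}$. So Proposition \ref{prop:source}, \eqref{HI} and \eqref{boot} give
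$$
\omega_N\|Q_{>K}P_NF\|_{L^1_{t,x}L^2_y}\lessapprox K^{-1/2}
$$
on each unit interval in $[0,a]$. Summing \eqref{disp} over these intervals costs $T^{1/2}\le R^3$. This proves the bound for $g$.

The free part of $r$ has norm $\lesssim m(N)N^{1-s}\le(R^8)^{-3/10}\le R^{-3/2}$. In the Duhamel part of $r$, first consider the products with $N_2\ge R^6$. By \eqref{DM} and Theorem \ref{thm:conc}, they contribute at most
$$
CH\sum_{M\ge R^6}c_M^2\lessapprox R^{-2},
$$
where we used $\theta'\ge3/10$.

If $N_2<R^6$, then $N_1\sim N$ and $(N_2/N)^{1/2}\le R^{-1}$. The test function $\psi$ in (Y3) may be taken with frequencies in $|\xi|\ge K$ and $N/2\le|\zeta|\le2N$. Apply Proposition \ref{prop:bil}(ii) if $8N_3\le K$, and (iii) otherwise. This gives
$$
\|\psi\,u_{N_3}\|_{L^2}\lessapprox K^{-1/4}+R^{-1}\lesssim R^{-3/4}.
$$
For the other pair, apply (iii) if $128N_2>K$. Otherwise replace $u_{N_1}$ by $Q_{>K/8}u_{N_1}$, using \eqref{supp}, and apply (ii). In both cases the product of $\omega_Nu_{N_1}$ with $u_{N_2}$ has $L^2$ norm $\lessapprox R^{-3/4}$. Cauchy--Schwarz and summation over the $O(\log^2R)$ terms complete the proof.
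\end{proof}

\begin{theorem}[Energy increment]\label{thm:incr}
Assume \eqref{TR}, \eqref{N0} and \eqref{boot}. There is an absolute constant $C_0$ such that
$$
|E_I[u](b+1)-E_I[u](b)|\le C(H)R^{-6+C_0\eps}.
$$
\end{theorem}

\begin{proof}
We estimate the two sums in \eqref{incr}. Put $y_N=\omega_N\|u_N\|_{Y^0(J)}$, so that $\sum_Ny_N^2\lesssim H^2$. The definition of $c_N$ and \eqref{N0} give
\begin{equation}\label{cN}
c_N^2\lessapprox R^{-5}\quad(N\gtrsim N_0),\qquad c_N^2\lessapprox R^{-6}\quad(N\gtrsim\max\{N_0,R^{10}\}).
\end{equation}

\medskip\noindent\underline{The sextic sum.}
Define $\rho$ by $2/\rho+4/q=1$, so that $\sigma_\rho=6\eps$. Place the two highest frequency factors in $L^\rho_{t,y}L^2_x$ and the other four in $L^q_{t,y}L^\infty_x$. By Theorem \ref{thm:conc} and $\nu>\theta$,
$$
\sum_{M\le N_1}\|u_M\|_{L^q_{t,y}L^\infty_x}\lesssim\sum_{M\le N_1}M^\nu c_M\lesssim N_1^\nu c_{N_1}.
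$$
Since $12\eps+4\nu=2$, the sextic sum is at most
$$
C\sum_{N_1\sim N_2\gtrsim N_0}c_{N_1}^4y_{N_1}y_{N_2}\lessapprox R^{-10}.
$$

\medskip\noindent\underline{The quartic sum, easy ranges.}
Proposition \ref{prop:quad} and Theorem \ref{thm:conc} give
$$
\sum_{N_4\le N_3}m(N_1)^2N_3^2\,\cJ(N_1,\dots,N_4)\lesssim\Big(\frac{N_3}{N_1}\Big)^2c_{N_3}^2y_{N_1}y_{N_2}\le\frac{N_3}{N_1}c_{N_1}^2y_{N_1}y_{N_2}.
$$
By \eqref{cN}, the terms with $N_1>R^{10}$ contribute $\lessapprox R^{-6}$. The terms with $N_3\le R^8$ do the same, because there $N_3/N_1\lesssim R^{-1}$. If $s<13/10$, then $N_0\ge R^{10}$, so the second bound in \eqref{cN} covers all terms.

\medskip\noindent\underline{The quartic sum, remaining range.}
We may now assume $s\ge13/10$ and $R^8<N_3\le N_2\le N_1\le R^{10}$. There are $O(\log^4R)$ such terms. Put $v_j=\omega_{N_j}u_{N_j}$ for $j=1,2,3$. Then
$$
\frac{m(N_1)^2N_3^2}{\omega_{N_1}\omega_{N_2}\omega_{N_3}}\lesssim\frac{N_3}{N_1^2}\lesssim R^{-9}.
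$$
It therefore suffices to prove
\begin{equation}\label{goal}
\Big|\int_J\!\int v_1v_2v_3\,u_{N_4}\,dz\,dt\Big|\lessapprox R^3 .
\end{equation}
Translations and conjugations do not affect the argument, and we omit them.

Write $u_{N_4}=\sum_{R^3\le K\le R^4}w_K$, where
$$
w_{R^3}=Q_{\le R^3}u_{N_4},\qquad w_K=Q_Ku_{N_4}\quad(R^3<K<R^4),\qquad w_{R^4}=Q_{>R^4/2}u_{N_4}.
$$
We claim that
\begin{equation}\label{wK}
\|w_K\|_{L^q_{t,y}L^\infty_x}\lessapprox K^{1/2}.
\end{equation}
For $K<R^4$ this follows from \eqref{Linfx}, since $\sigma_q<1$. For $K=R^4$ it follows from Theorem \ref{thm:conc}, since $N_4\le R^{10}$ and $\theta'\ge3/10$ imply $N_4^\nu c_{N_4}\lessapprox R^2$.

If $K>R^3$, then $w_K$ has frequencies in $|\xi|\ge K/2$. Its integral against $\prod_jQ_{\le K/32}v_j$ therefore vanishes. So $v_1v_2v_3$ may be replaced by a sum of three products $h_1h_2h_3$. In each of them, after relabelling, $h_1$ has the form $Q_{>K/32}v_j$, and each of $h_2,h_3$ has the form $v_j$ or $Q_{\le K/32}v_j$. If $K=R^3$, simply take $h_j=v_j$.

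In all cases $\|h_j\|_{Y^0}\lessapprox1$, and Lemma \ref{lem:dec} gives $h_j=g_j+r_j$ with
$$
\|g_1\|_{L^p_{t,y}L^\infty_x}\lessapprox R^3K^{-1/2},\qquad\|g_2\|_{L^p_{t,y}L^\infty_x}+\|g_3\|_{L^p_{t,y}L^\infty_x}\lessapprox R^{3/2},\qquad\|r_j\|_{Y^0}\lessapprox R^{-3/2}.
$$
By \eqref{Linfx} we also have $\|r_3\|_{L^p_{t,y}L^\infty_x}\lessapprox R^5R^{-3/2}$. Expand
$$
h_1h_2h_3=g_1h_2h_3+r_1g_2h_3+r_1r_2g_3+r_1r_2r_3 .
$$
In these four terms, place $g_1$, $g_2$, $g_3$ and $r_3$, respectively, in $L^p_{t,y}L^\infty_x$. Place the other two factors in $L^p_{t,y}L^2_x$ and use \eqref{L2x}. We obtain
$$
\|h_1h_2h_3\|_{L^{p/3}_{t,y}L^1_x}\lessapprox R^3K^{-1/2}+1+R^{-3/2}+R^{1/2}\lesssim R^3K^{-1/2},
$$
where the last step uses $K\le R^4$. Since $3/p+1/q=1$, H\"older's inequality and \eqref{wK} bound the contribution of each $K$ by $\lessapprox R^3$. Summing over $K$ proves \eqref{goal}.
\end{proof}

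\begin{proof}[Proof of Theorem \ref{thm:main}]
By time reversal we may assume $t>0$, and by Theorem \ref{thm:local} we may assume that $t$ is large. Take $\eps$ so small that $(C_0+8)\eps<1$. Let $T=\lceil t\rceil$, and let $R$ be the least dyadic number with
$$
R^{6-(C_0+8)\eps}\ge T .
$$
Then \eqref{TR} holds. Choose $N_0$ by \eqref{N0}. Lemma \ref{lem:equiv} and \eqref{HI} give $E_I[u](0)\le E_0$, with $E_0$ independent of $R$.

We show by induction that $E_I[u](j)\le E_0+1$ for $j=0,\dots,T$. Suppose this holds for $j\le b$, where $b<T$. By Lemma \ref{lem:equiv}, \eqref{boot} holds with $H$ depending only on $E_0$. Applying Theorem \ref{thm:incr} on each of the first $b+1$ unit intervals gives
$$
E_I[u](b+1)\le E_0+C(H)\,TR^{-6+C_0\eps}\le E_0+C(H)R^{-8\eps}\le E_0+1,
$$
provided $R$ is large. This closes the induction.

Lemma \ref{lem:equiv} and \eqref{locI} now give $\|Iu(t)\|_{H^1}\lesssim1$. By \eqref{HI} and \eqref{N0},
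$$
\|u(t)\|_{H^s}\lesssim N_0^{s-1}\lesssim R^{\max\{9(s-1),\,3\}}\lesssim t^{\frac{\max\{9(s-1),\,3\}}{6-(C_0+8)\eps}}.
$$
Choosing $\eps$ small in terms of $s$ and $\delta$ gives the stated bound.
\end{proof}

\end{document}
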